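\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\de}{\partial}

\begin{document}

\title{Weak-field limit of Kaluza-Klein models with a self-consistent scalar field: gravitational tests without bare tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Kaluza-Klein models with a Ricci-flat internal space, in which matter is coupled to a static massive scalar field. Earlier studies found that the parameterized post-Newtonian (PPN) parameter $\gamma$ can be close to unity only if the matter has pressure or tension in the internal space, or if the scalar field is a ghost. We show that neither is necessary. For tensionless matter, $\Omega=0$, an exact formula for $\gamma$ leaves two possibilities: the constituents of a body are ultrarelativistic, or the scalar field violates the dominant energy condition. We realize both in the weak-field limit. First, a canonical massive field with a linear coupling binds the matter into objects of zero total pressure, for which $\gamma$ is arbitrarily close to unity. Only inequalities between the parameters are required. We give a thin-shell solution in closed form and prove the existence of smooth ground states with the same property. Second, a point-like dust particle dressed by a ghost-free but superluminal field has exactly $\gamma=1$, for every mass and every volume of the internal space. In each case the black brane tension $-1/2$ arises because the equilibrium shares the energy equally between the matter and the field.
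\end{abstract}

\section{Introduction}

A theory with extra dimensions has to reproduce the gravitational field of the Sun before it can be trusted elsewhere. A demanding test is the time delay of the Cassini signal, which gives $\gamma=1+(2.1\pm2.3)\times10^{-5}$ \cite{Bertotti,Will}. This is a serious obstacle for Kaluza-Klein (KK) models with a Ricci-flat internal space, whose volume is a massless field, the radion. A body that is pressureless in the external space and has the equation of state parameter $\Omega$ in the $d$-dimensional internal space produces \cite{EZ,latent,CEZ}
\begin{equation}\label{old}
\gamma=\frac{1-\Omega d}{1+(1+\Omega)d}\,.
\end{equation}
Ordinary dust therefore gives $\gamma=1/(d+1)$. The value $\gamma=1$ requires the black brane tension $\Omega=-1/2$, for which ordinary matter has no evident source.

Several attempts have been made to remove this requirement. Zhuk, Chopovsky, Fakhr, Shulga and Wei \cite{source} surrounded the body with a canonical massive scalar field and concluded that $\Omega=-1/2$ is still needed. Akarsu et al.\ \cite{BD} turned to multidimensional Brans-Dicke gravity. They found that $\Omega=0$ and $\gamma=1$ are compatible only for $\omega_{\rm BD}=-1-1/d$, when the scalar is a ghost. In \cite{EFZ,YZ} a tensionless body acquires an effective tension from a background fluid, but the internal space is a two-sphere and the equation of state of the fluid is fine-tuned. To our knowledge, no ghost-free model with a Ricci-flat internal space, $\Omega=0$ and $\gamma\approx1$ has been given.

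The aim of this paper is to construct such models. A static scalar field has internal pressure equal to minus its energy density. A tensionless body together with its field thus has the required tension when the field carries half of the energy. We show that the equilibrium conditions can enforce this, even for the canonical field and linear coupling proposed in \cite{source}. We also show that the conclusion of \cite{source} remains true, in the full nonlinear theory, for slowly moving constituents and any causal scalar field with a nonnegative potential.

Some of our ingredients are known in four dimensions. Shells of particles on circular orbits were used by Einstein \cite{Einstein} and, in scalar gravitation, by Shapiro and Teukolsky \cite{ST}. The smooth solitons below are of the Friedberg-Lee-Sirlin type \cite{FLS}, and Levin and Rubakov \cite{LR} found that such solitons can be supported by gradient energy alone. The idea that fifth forces are controlled by explicit breaking of scale invariance is developed in \cite{FHR,BCMS}. Our last model uses a kinetic term of the k-mouflage type \cite{BDZ} to make a self-energy finite, in the spirit of Born and Infeld \cite{BI}. What we add is the decoupling of such objects from the radion, with explicit bounds on $\gamma$.

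Section 2 sets up the model, and Sec.~3 gives the metric coefficients. In Sec.~4 we obtain $\gamma$, determine when it can approach unity, and construct the solutions. Section 5 summarizes the results and their limitations.

\section{The model and basic equations}

We put $c=1$ and use the signature $(+,-,\dots,-)$. The internal space is compact and carries a positive definite Ricci-flat metric $\hat g_{mn}$ of volume $V_d$, with $d\ge1$. The action is
\begin{equation}\label{action}
S=\int d^{4+d}x\sqrt{|g|}\left[-\frac{\mathcal R}{2\kappa}+L(\phi,X)\right]-\sum\int m(\phi)\,ds,
\qquad X=\tfrac12g^{MN}\de_M\phi\,\de_N\phi ,
\end{equation}
where the sum runs over the particles of matter. As in \cite{source}, all sources are uniform over the internal space. The particles do not move along it, so they exert no internal pressure. In Secs.~2 and 3 we nevertheless allow any type of matter and any isotropic internal pressure.

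We consider static metrics
\begin{equation}\label{metric}
ds^2=e^{-2U}dt^2-q_{ij}dx^idx^j-e^{2B}\hat g_{mn}dy^mdy^n ,
\end{equation}
where $U$, $B$ and $q_{ij}$ depend on the three external coordinates $x^i$. Let $\rho$ be the total energy density, $3p_0$ the trace of the external stress and $p_1$ the internal pressure. The time and internal components of the Einstein equation $R_{MN}=\kappa[T_{MN}-Tg_{MN}/(d+2)]$ read, without approximation,
\begin{align}
-\nabla\cdot(w\nabla U)&=\frac{\kappa w}{d+2}\left[(d+1)\rho+3p_0+d\,p_1\right],\label{eqU}\\
-\nabla\cdot(w\nabla B)&=\frac{\kappa w}{d+2}\left[\rho-3p_0+2p_1\right].\label{eqB}
\end{align}
Here $w=\exp(d\cdot B-U)$, and $\nabla$ refers to $q_{ij}$.

The energy-momentum tensor of the scalar field is $L_X\de_M\phi\,\de_N\phi-g_{MN}L$. A static field has energy density $\rho_\phi=-L$ and pressure $p_\parallel=L-2XL_X$ along its gradient. In all other directions, including the internal ones, its pressure is $-\rho_\phi$. We define
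\begin{equation}\label{z}
z\equiv\rho_\phi-p_\parallel=2(XL_X-L).
\end{equation}
The field then contributes $-\rho_\phi-z$ to $3p_0$. It contributes $-z$ to the square bracket in \eqref{eqU} and $+z$ to that in \eqref{eqB}.

We have $z\ge0$ in each of the following cases.
\begin{itemize}
\item[(i)] The field is canonical, $L=X-V(\phi)$ with $V\ge0$. Then $z=2V$.
\item[(ii)] The field obeys the dominant energy condition. Then $p_\parallel\le\rho_\phi$.
\item[(iii)] The field has $L_X>0$ and $L(\phi,0)\le0$, and it is not superluminal on static backgrounds ($X\le0$). The squared speed of perturbations along the gradient is $1+2XL_{XX}/L_X$, so that $L_{XX}\ge0$. Hence $\de z/\de X=2XL_{XX}\le0$, and $z\ge-2L(\phi,0)\ge0$.
\end{itemize}

With $\langle f\rangle\equiv V_d\int wf\sqrt q\,d^3x$, we characterize a body by
\begin{equation}\label{integrals}
M=\langle\rho^{\rm mat}\rangle,\quad P=\langle3p_0^{\rm mat}\rangle,\quad \Omega M=\langle p_1^{\rm mat}\rangle,\quad E_\phi=\langle\rho_\phi\rangle,\quad Z=\langle z\rangle .
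\end{equation}
The label ``mat'' denotes the matter, with masses evaluated at the local value of $\phi$. Thus $\Omega$ is the bare parameter of the body, as in \cite{source}.

\section{Metric coefficients}

For weak fields we write $q_{ij}=(1+2\Psi)\delta_{ij}$. The linearized Einstein equations are equivalent to \eqref{eqU} and \eqref{eqB} with $w=1$ and flat $\nabla$, together with
\begin{equation}\label{eqij}
(\delta_{ij}\triangle-\de_i\de_j)\zeta=\kappa T_{ij},\qquad \zeta\equiv\Psi-U+d\cdot B .
\end{equation}

We begin with the far field, where the body itself need not be weakly gravitating or spherical. Suppose that the solution has no horizon and has one asymptotic region, in which $T_{MN}=O(r^{-4})$ and
\[
U=\frac{U_1}{r}+O(r^{-2}),\qquad B=\frac{B_1}{r}+O(r^{-2}),\qquad q_{ij}=\Big(1+\frac{2\Psi_1}{r}\Big)\delta_{ij}+O(r^{-2}),
\]
with the corresponding decay of derivatives. At order $r^{-3}$, Eq.~\eqref{eqij} gives $\Psi_1=U_1-d\cdot B_1$. Integrating the exact equations \eqref{eqU} and \eqref{eqB} over space, as in the usual derivation of mass and tension integrals (cf.\ \cite{HO}), we get
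\begin{equation}\label{charges}
U_1=\kappa\,\frac{(1+d+\Omega d)M+P-Z}{4\pi(d+2)V_d}\,,\qquad
B_1=\kappa\,\frac{(1+2\Omega)M-P+Z}{4\pi(d+2)V_d}\,.
\end{equation}

For a weak, spherically symmetric source the metric can be found everywhere. The functions $U$ and $B$ are the Newtonian potentials
\begin{equation}\label{green}
U=\frac{\kappa}{4\pi(d+2)}\int\frac{(d+1)\rho+3p_0+d\,p_1}{|\mathbf x-\mathbf x'|}\,d^3x',\qquad
B=\frac{\kappa}{4\pi(d+2)}\int\frac{\rho-3p_0+2p_1}{|\mathbf x-\mathbf x'|}\,d^3x' .
\end{equation}
In terms of the total radial and tangential pressures, \eqref{eqij} becomes $2\zeta'/r=\kappa p_r$ and $\zeta''+\zeta'/r=\kappa p_t$. These two equations are compatible exactly when the conservation law
\begin{equation}\label{cons}
p_r'=\frac2r\,(p_t-p_r)
\end{equation}
holds, and then
\begin{equation}\label{zeta}
\zeta=-\frac\kappa2\int_r^\infty r'p_r(r')\,dr' .
\end{equation}
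For integrable sources, $rU\to U_1$, $rB\to B_1$ and $r\zeta\to0$ at infinity. Hence every equilibrium of the matter and the scalar field in flat space yields a solution of the linearized Einstein equations with the far field \eqref{charges}.

Equation \eqref{cons} also gives $3p_0=(r^3p_r)'/r^2$. For all solutions below, $r^3p_r$ vanishes at the origin and at infinity. The total external pressure therefore integrates to zero, which is von Laue's condition \cite{Laue}. In the notation \eqref{integrals} it reads
\begin{equation}\label{laue}
P=E_\phi+Z .
\end{equation}

These formulas differ from those of \cite{source} in two respects. First, a scalar field of short range does affect the $1/r$ part of the metric.\footnote{For $\phi=\mathcal Ce^{-\mu r}/r$ and $z=\mu^2\phi^2$ one has $Z=2\pi V_d\mu\mathcal C^2$, so the field adds $\kappa\mathcal C^2\mu/[(d+2)r]$ to $g_{00}$ at large $r$. The exponentially decaying solution in \cite{source} behaves as $-\kappa\mathcal C^2\mu/[(d+2)r]$ at the origin. It thus contains a delta-function source that is absent from its equation. Removing this source restores the tail.} Second, the pressure of the matter cannot be prescribed independently of the field. A canonical field of energy $E_\phi$ has to be held up by a pressure $P\ge E_\phi$.

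\section{PPN parameter $\gamma$}

By definition $\gamma=\Psi_1/U_1$, and we assume that gravity is attractive, $U_1>0$. From \eqref{charges} we obtain the exact formula
\begin{equation}\label{exact}
1-\gamma=d\,\frac{(1+2\Omega)M-P+Z}{(1+d+\Omega d)M+P-Z}\,.
\end{equation}
For $P=Z=0$ this is \eqref{old}. For $P=0$ and $Z\ge0$, the value $\gamma=1$ requires $\Omega\le-1/2$. This extends the conclusion of \cite{source} to all the cases (i)--(iii), to any coupling $m(\phi)$ and to strong fields.

From now on $\Omega=0$. With $\Theta=(P-Z)/M$ we have $1-\gamma=d(1-\Theta)/(1+d+\Theta)$. Thus $\gamma\ge1-\eta$, with $\eta\ge0$, implies $\Theta\ge1-\eta(d+2)/d\ge1-3\eta$. For a gas of particles, $P/M$ is the energy-weighted mean of the squared velocity, which is less than unity. We arrive at the following alternative.

\medskip\noindent
\emph{For tensionless particles, $\gamma\ge1-\eta$ requires either $Z<0$ or a mean squared velocity of at least $1-3\eta$. The exact value $\gamma=1$ requires $Z<0$, which is impossible in the cases (i)--(iii).}
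\medskip

We shall realize both options in the weak-field limit. There, \eqref{laue} reduces \eqref{exact} to
\begin{equation}\label{weak}
1-\gamma=\frac{d\,(M-E_\phi)}{(d+1)M+E_\phi}\,.
\end{equation}
This is \eqref{old} with $\Omega$ replaced by $\Omega_{\rm eff}=-E_\phi/E$, where $E=M+E_\phi$. Our task is therefore to find equilibria with $M\approx E_\phi$.

\bigskip
First, we take the canonical massive field with a linear coupling,
\begin{equation}\label{canon}
L=X-\tfrac12\mu^2\phi^2,\qquad m(\phi)=m_0\,(1-\phi/\phi_*),
\end{equation}
where $\mu$, $m_0$ and $\phi_*$ are positive. Let $N$ particles move on circular orbits of radius $R$, each with angular momentum $\ell$, in isotropically distributed planes. Put $\phi(R)=u\phi_*$ and $\xi=\mu R$. The regular decaying solution of $\triangle\phi=\mu^2\phi$ on the two sides of this shell is
\begin{equation}\label{profile}
\phi=u\phi_*\frac Rr\,\frac{\sinh\mu r}{\sinh\xi}\quad(r\le R),\qquad
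\phi=u\phi_*\frac Rr\,e^{-\mu(r-R)}\quad(r\ge R).
\end{equation}
The exterior field is exactly the Yukawa field of \cite{source}. Its derivatives at the shell are
\[
\phi'_-=\frac{u\phi_*}{R}(\xi\coth\xi-1),\qquad \phi'_+=-\frac{u\phi_*}{R}(1+\xi).
\]
Integration by parts gives $E_\phi=2\pi V_dR^2u\phi_*(\phi'_--\phi'_+)$. The total energy is therefore
\begin{equation}\label{ERu}
E(R,u)=N\omega+E_\phi,\qquad \omega=\sqrt{m_0^2(1-u)^2+\ell^2/R^2},\qquad E_\phi=b\,u^2Rf(\xi),
\end{equation}
where $b=2\pi V_d\phi_*^2$ and $f(\xi)=\xi(1+\coth\xi)$. Note that $1\le f\le1+2\xi$. For the matter, $M=N\omega$ and $P=N\ell^2/(R^2\omega)$.

The conditions $\de_uE=0$ and $\de_RE=0$ read
\begin{equation}\label{equil}
Nm_0^2\,u(1-u)=2\omega E_\phi,\qquad P=\nu E_\phi,\qquad \nu\equiv2+\xi-\xi\coth\xi ,
\end{equation}
and $1<\nu\le1+\xi$. These are the full equilibrium equations. Indeed, the first is equivalent to
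\[
4\pi R^2V_d\,(\phi'_--\phi'_+)=N\,\frac{m_0}{\phi_*}\,\frac{m}{\omega},
\]
which is the scalar field equation on the shell. The second is the conservation law \eqref{cons} on the shell. To see this, note that $p_r$ jumps by $(\phi_+'^2-\phi_-'^2)/2=\nu E_\phi/(4\pi R^3V_d)$, while the particles contribute $P\delta(r-R)/(8\pi R^2V_d)$ to $p_t$.

Since $M=P+Nm^2/\omega$, Eqs.~\eqref{equil} give $M=(1+\delta)E_\phi$, and \eqref{weak} becomes
\begin{equation}\label{delta}
1-\gamma=\frac{d\,\delta}{d+2+(d+1)\delta}\,,\qquad \delta=\nu-1+\frac{2(1-u)}{u}\,.
\end{equation}

To prove that a solution exists and to bound $\delta$, we introduce
\begin{equation}\label{eps}
R_0=\sqrt{N\ell/b},\qquad E_0=2\sqrt{N\ell b},\qquad \epsilon_1=\mu R_0,\qquad \epsilon_2=\frac{E_0}{Nm_0},
\end{equation}
and assume $\epsilon_1,\epsilon_2\le1/10$. We have $E(R_0,1)\le E_0(1+\epsilon_1)$. On the set where $E\le E_0(1+\epsilon_1)$, the inequality $E\ge Nm_0|1-u|$ gives $|1-u|\le0.11$. The inequality $E\ge N\ell/R+bu^2R$ then keeps $R$ away from zero and infinity. This set is compact, so $E$ attains its minimum and \eqref{equil} holds there.

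At the minimum, the first equation in \eqref{equil} gives
\[
0<2u(1-u)=\frac{4ME_\phi}{(Nm_0)^2}\le\frac{E^2}{(Nm_0)^2}\le\epsilon_2^2(1+\epsilon_1)^2 .
\]
In particular $u<1$, and the mass $m(\phi)$ is positive everywhere. The second equation gives $bu^2R\le E_\phi\le P\le N\ell/R$, so that $R\le R_0/u$. Using $u\ge0.89$, we find
\[
0<\delta\le\frac{\epsilon_1}{u}+\frac{\epsilon_2^2(1+\epsilon_1)^2}{u^2}<2(\epsilon_1+\epsilon_2^2).
\]

\medskip\noindent
\emph{Therefore, for $\epsilon_1,\epsilon_2\le1/10$, the model \eqref{canon} has a static solution with $\Omega=0$, zero total external pressure, and}
\begin{equation}\label{main}
0<1-\gamma<2(\epsilon_1+\epsilon_2^2).
\end{equation}
\emph{This holds for every $d$ and every compact Ricci-flat internal space.}
\medskip

The Cassini bound is met at the $2\sigma$ level as soon as $\epsilon_1+\epsilon_2^2\le10^{-5}$. No equality between parameters is imposed. Since $\epsilon_1\propto N^{1/2}$ and $\epsilon_1\epsilon_2=2\mu\ell/m_0$, both are small over a wide range of $N$ whenever $\mu\ell/m_0$ is small enough. The potentials \eqref{green} are of order $\kappa E_0/(V_dR_0)\sim\kappa\phi_*^2$, so the weak-field approximation needs only the independent condition $\kappa\phi_*^2\ll1$. All sources obey the dominant energy condition.

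The shell also minimizes the energy among all spherically symmetric states with the same $N$ and $\ell$. Indeed, \eqref{profile} minimizes $E_\phi$ for a given value of $\phi$ at a given radius. Any such state therefore has energy at least $\inf_rE(r,\phi(r)/\phi_*)$.

The mechanism is simple. The field rises until the particles are almost massless, and then $E\approx N\ell/R+bR$. The two terms are equal at the minimum, as in \cite{LR}. Only the second is proportional to $V_d$, so $E\propto V_d^{1/2}$, which is the scaling of a body with tension $-1/2$.

\bigskip
Next, we show that the effect does not depend on the thin-shell idealization. We keep \eqref{canon} but describe the matter by a complex field with $L_\chi=|\de\chi|^2-m^2(\phi)|\chi|^2$ and conserved charge $N$ (here $\hbar=1$). Put $n=V_d\int|\chi|^2d^3x$ and $\psi=\sqrt{V_d/n}\,|\chi|$. By the Cauchy-Schwarz inequality, the energy of $\chi$ is at least $N^2/(4n)+n\omega^2\ge N\omega$, where now
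\[
\omega^2=\int\left(|\nabla\psi|^2+m^2\psi^2\right)d^3x,\qquad\int\psi^2d^3x=1 .
\]
Equality holds for $\chi\propto\psi e^{-i\omega t}$ with $n=N/(2\omega)$. The ground state thus minimizes
\begin{equation}\label{FLS}
E[\phi,\psi]=N\omega+\frac{V_d}{2}\int\left(|\nabla\phi|^2+\mu^2\phi^2\right)d^3x .
\end{equation}
The internal pressure of $\chi$ is $L_\chi$, whose integral vanishes for such a state. Hence $\Omega=0$, and
\begin{equation}\label{MPZ}
M=N\omega,\qquad M-P=\frac N\omega\int m^2\psi^2d^3x,\qquad Z=V_d\mu^2\int\phi^2d^3x .
\end{equation}

We use the notation \eqref{eps} with $\ell=\pi$ and assume $\epsilon_1\le1$ and $\epsilon_2\le1/25$. As a trial state, take for $\psi$ the lowest Dirichlet mode of the ball of radius $R_0$. Take $\phi=\phi_*$ inside this ball, with a Yukawa tail outside. Then
\begin{equation}\label{upper}
\inf E\le\tfrac12E_0\left(2+\epsilon_1+\epsilon_1^2/3\right)\le E_0(1+\epsilon_1)<Nm_0 .
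\end{equation}

The infimum is attained, by a standard argument. Cutting $\phi$ off to $0\le\phi\le\phi_*$ does not raise $E$. On this range $m^2=m_0^2-v(\phi)$, where $v$ is increasing and Lipschitz, and $v(0)=0$. Symmetric decreasing rearrangement of $\phi$ and $\psi$ does not raise the gradient terms and does not lower $\int v\psi^2$ \cite{LL}. We may therefore take a minimizing sequence that is radial, nonincreasing and bounded in $H^1(\mathbb R^3)$. Radial $H^1$ functions embed compactly in $L^3$ \cite{Strauss}, so $\int v\psi^2$ converges along a weakly convergent subsequence. The remaining terms are lower semicontinuous. By \eqref{upper}, the limit has $\int(|\nabla\psi|^2-v\psi^2)<0$. Thus $\psi\neq0$, and rescaling it to unit norm can only lower $\omega^2=m_0^2+\int(|\nabla\psi|^2-v\psi^2)$. This gives a minimizer. It solves the field equations and is smooth by elliptic regularity.

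Let $E$ be the energy of this minimizer. Let $E'$ be the value of \eqref{FLS} on the same functions, with $\mu$ replaced by zero and $m^2$ by $m^2/2$. Concavity of the square root and \eqref{MPZ} give
\begin{equation}\label{conc}
E'\le E-\tfrac14(M-P)-\tfrac12Z .
\end{equation}

To bound $E'$ from below, put $\theta=\sqrt{\epsilon_2}$ and $K=\theta m_0/\sqrt2$. Let $a\ge0$ be the radius of the ball where $\phi>(1-\theta)\phi_*$. The gradient energy of $\phi$ is at least that of the harmonic profile outside this ball, namely $b(1-\theta)^2a$. Outside the ball we also have $m^2/2\ge K^2$. The matter term in $E'$ is therefore at least $Nk$, where $k^2$ is the bottom of the spectrum of a spherical well of radius $a$ and depth $K^2$.

If the well has no bound state, then $E'\ge NK=E_0/\sqrt{2\epsilon_2}>E_0$. Otherwise $ka+\arcsin(k/K)=\pi$, and so $k\ge\pi/a_1$ with $a_1=a+\pi/(2K)$. In that case
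\[
E'\ge\frac{\pi N}{a_1}+b(1-\theta)^2a_1-\frac{\pi b}{2K}\ge E_0\Big(1-\theta-\frac{\sqrt2\,\epsilon_2}{8\theta}\Big).
\]
In both cases $E'\ge E_0(1-\tfrac54\sqrt{\epsilon_2})\ge\tfrac34E_0$. Combining this with \eqref{laue}, \eqref{upper} and \eqref{conc}, we get
\[
0<M-E_\phi=M-P+Z\le4(E-E')\le E_0\left(4\epsilon_1+5\sqrt{\epsilon_2}\right).
\]
Finally, \eqref{weak} gives $1-\gamma<(M-E_\phi)/M$, and $M>E/2\ge3E_0/8$.

\medskip\noindent
\emph{Therefore, for $\epsilon_1\le1$ and $\epsilon_2\le1/25$, the bosonic model has a smooth ground state with $\Omega=0$ and}
\begin{equation}\label{smooth}
0<1-\gamma<11\,\epsilon_1+14\sqrt{\epsilon_2}\,.
\end{equation}
\emph{It minimizes the energy among all states of charge $N$ that are uniform over the internal space, spherical or not.}

\bigskip
We now turn to the second option, $Z<0$. The body is exactly that of \cite{source}: a point-like mass at rest at the origin, with no pressure in any direction. For the field we take
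\begin{equation}\label{kess}
L=X+\lambda X^3-\tfrac12\mu^2\phi^2,\qquad\lambda>0 .
\end{equation}
Both $L_X=1+3\lambda X^2$ and $L_X+2XL_{XX}=1+15\lambda X^2$ are positive for all $X$. Hence the field equation is hyperbolic, there is no ghost, and the null energy condition holds. Near the vacuum the field is an ordinary massive scalar. The squared speed of perturbations along a static gradient lies between $1$ and $5$. By (iii), some superluminality is unavoidable here.\footnote{For its consequences for causality and for ultraviolet completion, see \cite{BMV,Adams}.}

The static energy of the field is $E_\phi=V_dF[\phi]$, where
\[
F[\phi]=\int\Big(\tfrac12|\nabla\phi|^2+\tfrac\lambda8|\nabla\phi|^6+\tfrac12\mu^2\phi^2\Big)d^3x .
\]
Functions with finite $F$ belong to $W^{1,6}(\mathbb R^3)$. By Morrey's inequality, $\phi(0)$ is then a continuous linear functional. Since $F$ is strictly convex and coercive, the problem
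\begin{equation}\label{W}
W(\phi_0)=\min\{F[\phi]:\ \phi(0)=\phi_0\}
\end{equation}
has a unique solution, which is radial by uniqueness.

The function $W$ is even and convex, and it vanishes only at zero. It thus increases from $0$ to $\infty$ on the positive axis. At each $\phi_0\neq0$ it is touched from above by a smooth function, obtained by evaluating $F$ on multiples of the minimizer. Being convex, it is therefore continuously differentiable there. It depends only on $\lambda$ and $\mu$.

We choose the coupling
\begin{equation}\label{coupling}
m(\phi)=\frac{A}{W(\phi)},
\end{equation}
where the constant $A>0$ fixes the mass of the body.\footnote{The pole at $\phi=0$ plays no role. Cutting $m$ off at any value above $2\sqrt{AV_d}$ leaves the minimizer unchanged.} Every static configuration satisfies
\begin{equation}\label{bog}
E=m(\phi(0))+V_dF[\phi]\ge\frac{A}{W(\phi(0))}+V_dW(\phi(0))\ge2\sqrt{AV_d}\,.
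\end{equation}
Both inequalities are saturated by the solution of \eqref{W} with $W(\phi_0)=\sqrt{A/V_d}$. This configuration minimizes $E$, so it solves the field equation with the point source, and
\[
M=E_\phi=\sqrt{AV_d}\,.
\]

For $r>0$ the field equation is $(r^2L_X\phi')'=\mu^2r^2\phi$, and it implies \eqref{cons}. The quantity $r^2L_X\phi'$ has a finite limit at the origin, so $\phi'=O(r^{-2/5})$ and $p_r=O(r^{-12/5})$ there. At infinity the field decays exponentially. Thus \eqref{zeta} creates no spurious source at the origin, and \eqref{laue} holds with $P=0$. It gives $Z=-M$, and \eqref{weak} gives $\gamma=1$.

\medskip\noindent
\emph{Therefore, in the ghost-free model \eqref{kess}, \eqref{coupling}, a point-like dust body with $\Omega=0$ has exactly $\gamma=1$ in the weak-field limit, for all $A$, $\mu$, $\lambda$, $d$ and $V_d$.}
\medskip

The form of the coupling is chosen once and does not depend on the mass of the body or on the internal space. It is also the only such choice. For a coupling $m=Ah(\phi)$, equilibrium requires $Ah'+V_dW'=0$ at $\phi_0$, and $\gamma=1$ requires $Ah=V_dW$. If both hold over a range of $\phi_0$ as $A$ varies, then $(hW)'=0$ on that range.

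\bigskip
Finally, consider a star made of many slowly moving objects of any of the three kinds, separated by distances much larger than their radii and than $1/\mu$. Their scalar interaction is exponentially small, and each acts as a point mass with no external pressure. The star is then an ordinary nonrelativistic body. By linearity it has the same $\gamma$ as its constituents.

One can go further in the standard point-particle approximation for composite bodies \cite{Eardley,DEF}, which neglects their size and self-gravity. Each object then has the action $-\int E\,ds$, with $E$ evaluated at the local internal volume $V_de^{d\cdot B}$. The volume enters $E$ only as the prefactor of $E_\phi$, so in equilibrium $\de\ln E/\de\ln V_d=E_\phi/E$. In the four-dimensional Einstein frame the mass is $Ee^{-d\cdot B/2}$. Its logarithmic derivative with respect to the normalized radion $\sigma=\tfrac12\sqrt{d(d+2)}\,B$ is
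\begin{equation}\label{alpha}
\alpha=-\sqrt{\frac{d}{d+2}}\;\frac{M-E_\phi}{M+E_\phi}\,.
\end{equation}
If the planets consist of the same objects as the star, the measured PPN parameters are \cite{DEF}
\[
\gamma-1=-\frac{2\alpha^2}{1+\alpha^2},\qquad\beta-1=\frac{\alpha^2}{2(1+\alpha^2)^2}\,\frac{\de\alpha}{\de\sigma}\,.
\]
The deviation of $\gamma$ is then quadratic in $M-E_\phi$. The bounds \eqref{main} and \eqref{smooth}, which refer to bare test particles, are thus conservative. In the model \eqref{kess}, \eqref{coupling}, $\alpha$ vanishes identically. In this approximation the bodies move as in General Relativity, with $\beta=\gamma=1$, whatever their values of $A$.

\section{Conclusion}

We have asked whether a scalar field can reconcile tensionless matter with the Solar system value of $\gamma$ when the internal space is Ricci-flat and the radion is massless. It can. The exact formula \eqref{exact} leaves two routes, and we have realized both without ghosts.

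For a canonical massive field with a linear coupling, the deeply bound states \eqref{main} and \eqref{smooth} have $\gamma$ as close to unity as desired. Their constituents are ultrarelativistic, although each bound state as a whole is pressureless. For a point-like dust body, the field \eqref{kess} with the coupling \eqref{coupling} gives $\gamma=1$ exactly, at the cost of superluminal propagation in its dense core. Equation \eqref{exact} shows that one of these two costs must be paid by any model of the class \eqref{action} with $L_X>0$ and a nonnegative potential. In both cases the tension $-1/2$ need not be postulated, since it follows from the equal sharing of energy between the matter and the field.

The models are classical, and the explicit solutions are obtained to first order in $\kappa$, the order used in \cite{source}. We do not claim that the known elementary particles are objects of this kind. Uniformity over the internal space is assumed, as in \cite{source}. The energy minima above say nothing about perturbations that depend on the internal coordinates, and classical particles can be expected to clump in those directions. The stability of the thin shell against nonspherical perturbations also remains open.

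\end{document}
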